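\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\KS}{\textup{(KS)}}
\newcommand{\SA}{\textup{(sAND)}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\title[The Kawaguchi--Silverman conjecture on products and bundles]
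{The Kawaguchi--Silverman conjecture for endomorphisms on arbitrary products and on fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that the height along a Zariski dense orbit
grows at the rate given by the first dynamical degree.
We prove that if it holds for all surjective endomorphisms on each of finitely many
normal projective varieties, then it holds for all surjective endomorphisms on their product.
Nothing else is assumed about the factors, and no iterate of the endomorphism needs to split.
In particular, the conjecture holds on every product of curves, surfaces,
abelian varieties, hyperk\"ahler manifolds and Mori dream spaces.
We prove the same product theorem for the stronger conjecture on the non-density of points
of small arithmetic degree, and an analogue for fiber bundles with reductive structure group.
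\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $X$ be a normal projective variety over $\QQ$.
By an \emph{endomorphism} on $X$ we always mean a surjective morphism $f\colon X\to X$.
Choose an ample divisor $H$ and a Weil height $h_H\geq 1$.
The (first) \emph{dynamical degree} of $f$, and its \emph{arithmetic degree} at $x\in X(\QQ)$, are
$$\delta_f:=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n},\qquad
\alpha_f(x):=\lim_{n\to\infty}h_H(f^n(x))^{1/n}.$$
Both limits exist, they are independent of the choices, and
$1\leq\alpha_f(x)\leq\delta_f$ (see \cite{KS1,KS2}).
We call $x$ \emph{small} if $\alpha_f(x)<\delta_f$.

\begin{conj}\label{conj}
Every endomorphism $f$ on $X$ has the following properties.
\begin{itemize}
\item[\KS] \textup{(Kawaguchi--Silverman \cite[Conjecture 6]{KS1})}
The forward orbit of a small point is not Zariski dense.
\item[\SA] \textup{(Matsuzawa--Meng--Shibata--Zhang \cite[Conjecture 1.3]{MMSZ})}
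No set of small points of bounded degree is Zariski dense.
\end{itemize}
\end{conj}

An orbit has bounded degree, so \SA{} implies \KS.
We say that one of these statements \emph{holds on $X$} if it holds for every endomorphism on $X$.

Sano \cite[Theorem 1.2]{Sano} proved \KS{} on products of abelian varieties, K3 surfaces,
Enriques surfaces, and smooth varieties with Picard number one and first Betti number zero.
His method is to show that an iterate of any endomorphism on $X\times Y$ has the form $g\times h$.
It applies to smooth $X$ and $Y$ when one of the first Betti numbers vanishes,
when both $\Aut^\circ(X)$ and $\Aut^\circ(Y)$ are linear,
or when the Picard number of $X\times Y$ is the sum of those of $X$ and $Y$ \cite[Lemma 5.2]{Sano}.

In general there is no such splitting.
For instance, let $X$ be the symmetric square of an elliptic curve $E$,
with $E$ acting by translations, and let $s\colon X\to E$ be the sum.
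The endomorphism $(x,y)\mapsto(s(y)\cdot x,\,s(x)\cdot y)$ on $X\times X$ induces
$\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ on $E\times E$,
so none of its iterates splits.
Our main result is that the conjecture passes to products all the same.

\begin{thm}\label{main1}
Let $X_1,\dots,X_n$ be normal projective varieties over $\QQ$.
\begin{enumerate}
\item If \KS{} holds on every $X_i$, then it holds on $X_1\times\dots\times X_n$.
\item \SA{} holds on $X_1\times\dots\times X_n$ if and only if it holds on every $X_i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{list}
Assume that each of the normal projective varieties $X_1,\dots,X_n$ is
\begin{itemize}
\item a curve or a surface,
\item a variety of Picard number one,
\item an abelian variety, or a quasi-\'etale quotient of one,
\item a hyperk\"ahler manifold, or
\item a Mori dream space.
\end{itemize}
Then \SA, and hence \KS, holds on $X_1\times\dots\times X_n$.
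For \KS, one may also allow $\bb Q$-factorial klt factors admitting an int-amplified endomorphism.
\end{cor}

The proof also gives a statement on the existence of dense orbits.

\begin{thm}\label{main2}
Let $X$ and $Y$ be normal projective varieties over $\QQ$.
If some endomorphism on $X\times Y$ has a Zariski dense orbit of a $\QQ$-point,
then so does some endomorphism on $X$.
\end{thm}

Thus there are no dense orbits on $X\times Y$ if $X$ has positive Kodaira dimension
(use \cite[Theorem A]{NZ}). For smooth factors with $X$ of general type, this is \cite[Theorem 1.3]{Sano}.

Next we consider twisted products.
A normal projective variety $F$ is called \emph{regular} if a resolution of $F$ has first Betti number zero.
Let a linear algebraic group $G$ act on $F$, and let $P\to Y$ be a $G$-torsor for the \'etale topology.
We call $P\times^GF\to Y$ a \emph{bundle with fiber $F$ and structure group $G$}.
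Reductive groups are allowed to be disconnected, and in particular finite.

\begin{thm}\label{main3}
Let $X\to Y$ be a bundle over a normal projective variety,
with regular fiber $F$ and reductive structure group.
Assume that \SA{} holds on $F$.
If \KS{} holds on $Y$, then it holds on $X$. The same is true for \SA.
\end{thm}

The endomorphisms on $X$ are not assumed to preserve the fibration.
Theorems \ref{main1} and \ref{main3} can be applied repeatedly.
For example, \SA{} holds on any tower over a product from the list in Corollary \ref{list}
whose steps are flag bundles, toric bundles associated with torus torsors,
or bundles with K3, Enriques or hyperk\"ahler fiber.

\begin{rmk}\label{results}
The closest earlier results, apart from \cite{Sano}, are the following (see \cite{survey} for a survey).
\begin{itemize}
\item \KS{} holds on abelian varieties \cite{KS2,Sil}, surfaces \cite{MSS,MZ},
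hyperk\"ahler manifolds \cite{LS} and Mori dream spaces \cite{Mat}.
\item (\cite[Theorem 1.5]{MMSZ}) \SA{} holds in dimension at most two, on abelian varieties and their
quasi-\'etale quotients, on hyperk\"ahler manifolds, and on Mori dream spaces.
Split maps $g\times h$ are treated in \cite[Lemma 2.4]{MMSZ}.
\item (\cite[Main Theorem]{MZh}) \KS{} holds on $\bb Q$-factorial klt varieties
admitting an int-amplified endomorphism.
\item \KS{} holds on projective bundles over Fano manifolds of Picard number one \cite{LM}
and over elliptic curves \cite{NZo}. More generally, it holds on $\bb P^n$-bundles over
manifolds of Picard number one and over quasi-\'etale quotients of abelian varieties \cite{MWY}.
\end{itemize}
\end{rmk}

\begin{rmk}
We do not prove Conjecture \ref{conj} for arbitrary $X$, and we do not treat rational self-maps.
We have not been able to remove the hypotheses ``regular'' and ``reductive'' from Theorem \ref{main3}.
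\end{rmk}

\subsection*{Notation}
Varieties are irreducible and defined over $\QQ\subset\bb C$, and ``dense'' means Zariski dense.
Very general points, and the subvarieties through them, are taken over $\bb C$.
The letters $X,Y,Z,F$ denote normal projective varieties.
Degrees of points refer to any model over a number field.
We write $N^1(X)$ and $N_1(X)$ for the real vector spaces of Cartier divisors and of curves
modulo numerical equivalence.
An endomorphism $f$ is finite, $f^*$ is invertible on $N^1(X)$,
and $\delta_f$ is its spectral radius. On a point we put $\delta_f=1$.

We denote by $\alb\colon X\to\Alb(X)$ the universal morphism to an abelian variety,
so that $\Alb(X)$ is dual to $\Pic^0(X)$.
The endomorphism induced by $f$ on $\Alb(X)$ is written $f_A$.

\subsection*{Outline of this paper}
Sections \ref{recall} and \ref{reduction} contain basic properties of the two degrees and some reduction lemmata.
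In Section \ref{translations} we divide a variety by the largest abelian variety acting on it,
and we lift dense orbits from the quotient after modifying the endomorphism.
This replaces the splitting, and it gives Theorems \ref{main1} and \ref{main2} in Section \ref{proof1}.
Section \ref{bundles} describes endomorphisms on bundles,
and Section \ref{proof3} proves Theorem \ref{main3}.

\section{Dynamical degrees, arithmetic degrees and slow curves}\label{recall}

The first three parts of the next lemma are standard consequences of the definitions
(see \cite[Section 3]{Sano} and \cite[Section 2]{MMSZ}). The last part is \cite[Lemma 2.9]{MMSZ}.

\begin{lem}\label{basic}
Let $f$ and $g$ be endomorphisms on $X$ and $Y$.
\begin{enumerate}
\item For $t\geq1$ we have $\delta_{f^t}=\delta_f^t$ and $\alpha_{f^t}=\alpha_f^t$,
and a point has dense $f$-orbit if and only if it has dense $f^t$-orbit.
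So each of \KS{} and \SA{} holds for $f$ if and only if it holds for $f^t$.
\item We have $\delta_{f\times g}=\max\{\delta_f,\delta_g\}$ and
$\alpha_{f\times g}(x,y)=\max\{\alpha_f(x),\alpha_g(y)\}$.
\item Let $q\colon X\to Y$ be a morphism with $qf=gq$. Then $\alpha_g(q(x))\leq\alpha_f(x)$.
If $q$ is finite, this is an equality and $\delta_f\leq\delta_g$.
If $q$ is surjective, then $\delta_g\leq\delta_f$; if moreover $\delta_g=\delta_f$,
each of \KS{} and \SA{} passes from $g$ to $f$.
\item Let $q\colon X\dashrightarrow Y$ be a dominant rational map with $qf=gq$.
If $\delta_f=\delta_g$, then \SA{} passes from $g$ to $f$.
If $\dim X=\dim Y$, then $\delta_f=\delta_g$, and \SA{} for $f$ is equivalent to \SA{} for $g$.
\end{enumerate}
\end{lem}

On a nonzero abelian variety, the dynamical degree of an endomorphism
is the square of the spectral radius of its differential.

\begin{lem}\label{albbound}
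We have $\delta_{f_A}\leq\delta_f$.
Consequently, the roots of the characteristic polynomial of $f^*\colon\Pic^0(X)\to\Pic^0(X)$
have modulus at most $\delta_f^{1/2}$.
\end{lem}
\begin{proof}
Take a smooth projective curve $C\to X$ whose image lies in no translate of a proper abelian subvariety of $\Alb(X)$.
Then no nonzero holomorphic $1$-form on $\Alb(X)$ pulls back to zero on $C$.
Let $\omega$ be a translation invariant K\"ahler form in an ample class.
It follows that $\int_C(f_A^n)^*\omega\geq c\|df_A^n\|^2$ with $c>0$ independent of $n$.
The integral is an intersection number on $X$, and it is $O((\delta_f+\varepsilon)^n)$ for every $\varepsilon>0$.
\end{proof}

Assume now that $\delta_f>1$.
Let $S_f\subset N_1(X)$ be the sum of the generalized eigenspaces of $f_*$
for the eigenvalues of modulus less than $\delta_f$.
On the closed cone of curves, the $H$-degree is comparable to a norm.
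So a class $\gamma$ in this cone belongs to $S_f$ if and only if
\begin{equation}\label{slowdef}
\limsup_{n\to\infty}\bigl((f^n)^*H\cdot\gamma\bigr)^{1/n}<\delta_f.
\end{equation}
In particular, a sum of effective classes lies in $S_f$ if and only if every summand does.

We call a closed subset of $X_{\bb C}$ \emph{slow} if the class of every curve in it lies in $S_f$.
The image of a slow subset under $f$ is slow.
An effective cycle $W$ of dimension $k\geq1$ has slow support if and only if $H^{k-1}\cdot W\in S_f$.
Indeed, a multiple of this class is represented by an effective $1$-cycle on the support of $W$,
and this cycle can be chosen to contain any given curve of the support.
Hence slowness is constant on the connected components of the Chow variety of $X$.

\section{Some reduction lemmata}\label{reduction}

\begin{lem}\label{lift}
Let $q\colon X\to Y$ be surjective, and let $\Sigma\subset Y(\QQ)$ be dense and of bounded degree.
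Then $q^{-1}(\Sigma)$ contains a dense set of bounded degree.
\end{lem}
\begin{proof}
By Noether normalization, there are dense open subsets $X^\circ$, $Y^\circ$ and a finite surjective
$Y^\circ$-morphism $X^\circ\to Y^\circ\times\bb A^r$.
Take the preimage of $(\Sigma\cap Y^\circ)\times\bb Z^r$.
\end{proof}

In the next lemma, the Albanese morphism need not be surjective.

\begin{lem}\label{albcase}
If $\delta_{f_A}=\delta_f$, then \SA{} holds for $f$.
\end{lem}
\begin{proof}
Suppose that $\Sigma$ is a dense set of small points of bounded degree.
The points of $\alb(\Sigma)$ are small for $f_A$ by Lemma \ref{basic} (3).
Since $f_A^n(a-b+c)=f_A^n(a)-f_A^n(b)+f_A^n(c)$, the point $a-b+c$ is small whenever $a,b,c$ are.
For large $r$, the morphism
$$X^{2r+1}\to\Alb(X),\qquad(x_0,\dots,x_{2r})\mapsto\sum(-1)^i\alb(x_i)$$
is surjective. The image of $\Sigma^{2r+1}$ is then a dense set of small points of bounded degree.
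This contradicts \SA{} on abelian varieties (Remark \ref{results}).
\end{proof}

\begin{lem}\label{slowcontr}
Let $f$ and $g$ be endomorphisms on $X$ and $Y$ with $\delta_f>1$.
Let $q\colon X\to Y$ be a surjective morphism with $qf=gq$, all of whose fibers are slow.
Then $\delta_g=\delta_f$, the preimage of a slow subset is slow, and \SA{} passes from $f$ to $g$.
\end{lem}
\begin{proof}
Choose a rational number $\beta<\delta_f$ larger than $1$ and than the spectral radius of $f_*$ on $S_f$.
For some $k\geq 1$, the class $\beta^kH-(f^k)^*H$ is positive on every nonzero element of $S_f$
in the closed cone of curves. By Kleiman's criterion it is $q$-ample.
So $\beta^kH-(f^k)^*H+q^*D$ is ample for some ample $D$ on $Y$.
For all $x\in X(\QQ)$ and all effective $1$-cycles $\gamma$, we get
\begin{align*}
h_H(f^k(x))&\leq\beta^kh_H(x)+h_D(q(x))+O(1),\\
H\cdot f^k_*\gamma&\leq\beta^k\,H\cdot\gamma+D\cdot q_*\gamma.
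\end{align*}
By iterating the second inequality, the growth rate of $\gamma$ in \eqref{slowdef} is at most
the maximum of $\beta$ and the growth rate of $q_*\gamma$ under $g$.
For $\gamma=H^{\dim X-1}$ this gives $\delta_g=\delta_f$, and then it gives the assertion on slow subsets.
Likewise, the first inequality gives $\alpha_f(x)\leq\max\{\beta,\alpha_g(q(x))\}$.
So every point above a small point is small, and Lemma \ref{lift} finishes the proof.
\end{proof}

\section{Endomorphisms modulo translations}\label{translations}

Abelian subvarieties of the connected algebraic group $\Aut^\circ(X)$ are central,
so there is a largest one. We denote it by $B(X)$.
A complete irreducible subvariety of $\Aut^\circ(X)$ containing the identity
generates an abelian subvariety, and therefore lies in $B(X)$.

\subsection{Complete families of endomorphisms}
The following lemma is a form of Horst's theorem \cite[Theorem 3.1]{Horst},
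which is also a main tool in \cite{Sano}. We include an algebraic proof for normal varieties.

\begin{lem}\label{horst}
Let $\Phi\colon X\times Y\to X$ be a morphism, and put $\Phi_y:=\Phi(\cdot,y)$.
If $\Phi_{y_0}$ is surjective, then $\Phi_y\in B(X)\circ\Phi_{y_0}$ for every $y\in Y$.
\end{lem}
\begin{proof}
Choose a line bundle $H$ such that $H\otimes\xi$ is very ample and has no higher cohomology for all $\xi\in\Pic^0(X)$.
Each $\Phi_y^*H$ is algebraically equivalent to the ample bundle $M:=\Phi_{y_0}^*H$.
Hence $\Phi_y$ is finite and surjective, and $\Phi_y^*$ is an isogeny of $\Pic^0(X)$.
So the closed set
$$\{(y,\xi)\in Y\times\Pic^0(X):\Phi_y^*(H\otimes\xi)\cong M\}$$
is finite and surjective over $Y$.
Let $Y'$ be the normalization of a component dominating $Y$,
and let $\Psi\colon X\times Y'\to X\times Y'$ be the finite $Y'$-morphism induced by $\Phi$.
By the seesaw theorem, there is a line bundle $\cH$ on $X\times Y'$,
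restricting to $H\otimes\xi$ above $(y,\xi)$, such that $\Psi^*\cH\cong\pr_1^*M$.

Since $X\times Y'$ is normal, the trace makes $\cH$ a direct summand of $\Psi_*\Psi^*\cH$.
So $\pr_{2*}\cH$ is a direct summand of $H^0(X,M)\otimes\cO_{Y'}$.
The corresponding projector is a constant matrix, because $Y'$ is projective.
Thus $\pr_{2*}\cH=V\otimes\cO_{Y'}$ for a subspace $V\subset H^0(X,M)$.

We obtain a family of closed embeddings $j_{y'}\colon X\to\bb P(V)$, for $y'\in Y'$.
If $y'$ lies above $y$, then $j_{y'}\circ\Phi_y$ is the morphism defined by $V\subset H^0(X,M)$,
which does not depend on $y'$. In particular, all the $j_{y'}$ have the same image.
Fix $y_0'$ above $y_0$, and put $a(y'):=j_{y'}^{-1}\circ j_{y'_0}$.
Then $a\colon Y'\to\Aut(X)$ is a morphism with $a(y_0')=\id$ and $\Phi_y=a(y')\circ\Phi_{y_0}$.
Its image lies in $B(X)$.
\end{proof}

\subsection{The quotient by translations}
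Put $B:=B(X)$. By the theorem of Nishi and Matsumura (see \cite[Theorem 2]{Brion}),
there are an integer $m\geq1$ and a morphism $\psi\colon X\to B$ with
$$\psi(b\cdot x)=\psi(x)+mb.$$
In particular, $B=0$ if $X$ is regular.
Let $X_0:=\psi^{-1}(0)$. The action map $B\times X_0\to X$ is the pullback by $\psi$ of
multiplication by $m$, so it is a $B[m]$-torsor.
Hence the quotient
$$q_X\colon X\longrightarrow Q(X):=X/B=X_0/B[m]$$
exists. It is a normal projective variety, and the fibers of $q_X$ are the orbits.
The map $\psi$ is finite on each orbit and factors through $\alb$. Therefore
\begin{equation}\label{finite}
(q_X,\alb)\colon X\longrightarrow Q(X)\times\Alb(X)\quad\text{is finite.}
\end{equation}
The group $B$ acts on $\Alb(X)$ by translations, through a homomorphism $i\colon B\to\Alb(X)$.
The universal properties give $\Alb(Q(X))=\Alb(X)/i(B)$.

Let $g$ be an endomorphism on $X$. Apply Lemma \ref{horst} to $(x,b)\mapsto g(b\cdot x)$.
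It shows that the closed subgroup $\{(b,b'):g\circ b=b'\circ g\}$ of $B\times B$
projects bijectively to the first factor.
So there is $\theta\in\End(B)$ with $g(b\cdot x)=\theta(b)\cdot g(x)$,
and $g$ induces an endomorphism $\bar g$ on $Q(X)$.

We want to deduce Conjecture \ref{conj} for $\bar g$ from its validity on $X$.
The map $g$ itself may be of no use for this: its dynamical degree can exceed that of $\bar g$,
and it can fail to have a dense orbit when $\bar g$ has one.
The next proposition corrects both defects.

\begin{prop}\label{modify}
There is a constant $c$, depending only on $X$, with the following property.
For every endomorphism $g$ on $X$, there is an endomorphism $g'$ on $X$ inducing $\bar g$ on $Q(X)$ such that
\begin{enumerate}
\item $\delta_{g'_A}\leq\max\{c,\delta_{\bar g_A}\}$, and
\item every $\QQ$-point of $Q(X)$ with dense $\bar g$-orbit is the image of a $\QQ$-point of $X$ with dense $g'$-orbit.
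\end{enumerate}
\end{prop}
\begin{proof}
We may assume $B\neq0$.
Choose a set $\Theta$ of representatives of the finite group $\End(B)/m\End(B)$.
By adding a large multiple of $m$, we arrange that all eigenvalues of the differential
of each element of $\Theta$ have modulus greater than $1$.
Let $c$ be the largest dynamical degree of an element of $\Theta$.

Given $g$ and $\theta$ as above, choose $\tau\in\End(B)$ with $\theta':=\theta+m\tau\in\Theta$, and define
$$g'(x):=\tau(\psi(x))\cdot g(x).$$
Then $g'$ induces $\bar g$, and $g'(b\cdot x)=\theta'(b)\cdot g'(x)$.
It is surjective because $\bar g$ and $\theta'$ are.
The linear part of $g'_A$ acts on $i(B)$ as a quotient of $\theta'$,
and $g'_A$ induces $\bar g_A$ on $\Alb(X)/i(B)$. This proves (1).

For (2), suppose that $q_X(x)$ has dense $\bar g$-orbit.
Put $r:=\dim X+1$, and let $\theta'$ act diagonally on $B^r$.
Since $\theta'$ is expanding, the union of the kernels of its iterates is dense in $B^r$.
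A $\theta'$-invariant rational function on $B^r$ is invariant under translation by these kernels, so it is constant.
By Ghioca and Scanlon \cite[Theorem 1.2]{GS}, a dominant endomorphism on an abelian variety over $\QQ$
with no nonconstant invariant rational function has a $\QQ$-point with dense orbit.
Let $(b_1,\dots,b_r)\in B^r(\QQ)$ be such a point.
We claim that one of the points $b_j\cdot x$ has dense $g'$-orbit.

Otherwise, these $r$ orbits lie in a proper closed subset $W\subset X$. Consider the orbit
$$\omega_n:=\bigl(g'^n(x),\theta'^n(b_1),\dots,\theta'^n(b_r)\bigr)\in X\times B^r.$$
For suitable $s\geq0$ and $t\geq1$, the closure $\Omega$ of $\{\omega_{s+tn}:n\geq0\}$ is irreducible
(see \cite[Lemma 2.7]{MMSZ}). It maps onto $B^r$ and onto $Q(X)$.
Since $\theta'^n(b_j)\cdot g'^n(x)=g'^n(b_j\cdot x)$,
every $(x',c_1,\dots,c_r)\in\Omega$ satisfies $c_j\cdot x'\in W$ for all $j$.
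For a general point of $\Omega$, the point $q_X(x')$ is general in $Q(X)$, so $B\cdot x'\not\subset W$.
The fiber of $\Omega\to X$ above $x'$ then has dimension at most $r(\dim B-1)$. Hence
$$r\dim B\leq\dim\Omega\leq\dim X+r(\dim B-1),$$
which contradicts $r>\dim X$.
\end{proof}

\begin{cor}\label{descend}
Let $g$ be an endomorphism on $X$ with $\delta_{\bar g}>\delta_{\bar g_A}$.
If \KS{} holds on $X$, then it holds for $\bar g$. The same is true for \SA.
\end{cor}
\begin{proof}
We have $\delta_{\bar g}>1$. After replacing $g$ by an iterate, we may assume $\delta_{\bar g}>c$.
Take $g'$ as in Proposition \ref{modify}, so that $\delta_{g'_A}<\delta_{\bar g}$.
By \eqref{finite} and Lemma \ref{basic}, we have $\delta_{g'}=\delta_{\bar g}$ and
$$\alpha_{g'}(x)\leq\max\{\alpha_{\bar g}(q_X(x)),\,\delta_{g'_A}\}.$$
So every point above a small point of $\bar g$ is small for $g'$.
A counterexample to \KS{} for $\bar g$ now lifts to one for $g'$ by Proposition \ref{modify} (2).
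A counterexample to \SA{} lifts by Lemma \ref{lift}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proof1}

Modulo translations, a splitting always exists.
The first step of the proof is the analogue of \cite[Lemma 4.3]{Sano}.

\begin{lem}\label{split}
Let $f$ be an endomorphism on $X\times Y$.
There are $t\geq1$ and endomorphisms $g$ on $X$ and $h$ on $Y$ such that
$$(q_X\times q_Y)\circ f^t=(\bar g\times\bar h)\circ(q_X\times q_Y).$$
\end{lem}
\begin{proof}
Fix ample classes $H_X$, $H_Y$ and points $x_0\in X$, $y_0\in Y$. The function
$$u\longmapsto\bigl((u\pr_1^*H_X)^{\dim X}\cdot(X\times\{y_0\})\bigr)\,
\bigl((u\pr_2^*H_Y)^{\dim Y}\cdot(\{x_0\}\times Y)\bigr)$$
is a polynomial on $\GL(N^1(X\times Y))$ which does not vanish at the identity.
The Zariski closure of $\{(f^*)^t:t\geq1\}$ is a closed subsemigroup, hence a subgroup.
So the function does not vanish at some $(f^*)^t$.
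For this $t$, the maps $g:=\pr_1f^t(\cdot,y_0)$ and $h:=\pr_2f^t(x_0,\cdot)$ are generically finite, hence surjective.
Lemma \ref{horst} gives $\pr_1f^t(x,y)\in B(X)\cdot g(x)$ and $\pr_2f^t(x,y)\in B(Y)\cdot h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By induction, it is enough to treat two factors $X$ and $Y$.
Assume that one of the statements \KS, \SA{} holds on both, and let $f$ be an endomorphism on $X\times Y$.
We may assume $t=1$ in Lemma \ref{split}.
By \eqref{finite}, the equivariant morphism
$$X\times Y\longrightarrow Q(X)\times Q(Y)\times\Alb(X\times Y)$$
is finite. Lemmata \ref{basic} and \ref{albbound} give
$$\delta_f=\max\{\delta_{\bar g},\delta_{\bar h},\delta_{f_A}\}.$$
If $\delta_f=\delta_{f_A}$, we conclude by Lemma \ref{albcase}.
Otherwise we may assume by symmetry that $\delta_f=\delta_{\bar g}>\delta_{f_A}$.
The map $\Alb(X\times Y)\to\Alb(Q(X))$ is surjective and equivariant,
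so $\delta_{\bar g_A}\leq\delta_{f_A}<\delta_{\bar g}$.
By Corollary \ref{descend}, the statement holds for $\bar g$.
By Lemma \ref{basic} (3), it holds for $f$.

Conversely, if \SA{} fails for an endomorphism $g$ on $X$, then it fails for $g\times\id_Y$
by Lemma \ref{basic} (2) and Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
By Theorem \ref{main1} and Remark \ref{results}, it remains to recall why \SA{} holds in Picard number one.
We may assume $\delta_f>1$. For $1<\beta<\delta_f$ the class $f^*H-\beta H$ is ample,
so $h_H\circ f\geq\beta h_H-C_\beta$ for a constant $C_\beta$.
One value of $\beta$ shows that $h_H(f^n(x))\to\infty$ whenever $h_H(x)$ exceeds a fixed bound.
Letting $\beta\to\delta_f$, we see that such a point is not small.
Northcott's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $f$ has a dense orbit, then so does the map $\bar g$ of Lemma \ref{split}.
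Apply Proposition \ref{modify} (2).
\end{proof}

\section{Endomorphisms on fiber bundles}\label{bundles}

\subsection{Invariance of the fibration}\label{invariance}
Let $\pi\colon X=P\times^GF\to Y$ be a bundle with regular fiber $F$.
We replace $P$ by a connected component and $G$ by its stabilizer, so that $P$ is connected.
A point $p\in P$ above $y$ is regarded as an isomorphism $p\colon F\to X_y$.
For a representation $V$ of $G$, we write $P(V)$ for the associated vector bundle.

The Picard scheme of $F$ is discrete. This has the following consequences.
\begin{itemize}
\item There are $G$-invariant ample classes in $\Pic(F)$, and each of them has a $G$-linearized multiple.
Indeed, $G$ acts projectively on the sections of a very ample multiple,
and $\cO_{\bb P^N}(N+1)$ is $\mathrm{PGL}_{N+1}$-linearized.
A linearized line bundle $\cL$ descends to a line bundle $L$ on $X$, with $\pi_*L=P(H^0(F,\cL))$.
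In particular, $X$ is projective.
\item For $M\in\Pic(X)$, the class $M_F:=p^*M$ is independent of $p$, hence $G$-invariant.
\item If $M_F\equiv0$, then $M_F$ is torsion, so a multiple of $M$ is a pullback from $Y$.
Similarly, if $M$ is $\pi$-ample, every sufficiently divisible multiple of $M$ has the form $L\otimes\pi^*R$,
where $R\in\Pic(Y)$ and $L$ is descended from a very ample linearized bundle.
\end{itemize}

The next lemma can be viewed as a numerical form of Blanchard's lemma on connected groups of automorphisms.

\begin{lem}\label{preserve}
For every endomorphism $f$ on $X$, there are $t\geq1$ and an endomorphism $g$ on $Y$ with $\pi f^t=g\pi$.
\end{lem}
\begin{proof}
We may assume that $d:=\dim Y$ and $e:=\dim F$ are positive.
Let $\Gamma$ be the Zariski closure of the group generated by $f^*$ in $\GL(N^1(X))$.
It is defined over $\bb Q$, and each of its elements multiplies the intersection form by a scalar.
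Let $\partial$ be a rational element of its Lie algebra, and let $D$ be the pullback of an ample divisor on $Y$.
We have $D^{d+1}\cdot M_1\cdots M_{e-1}=0$ for all $M_j\in N^1(X)$.
The same therefore holds with $\exp(s\partial)D$ in place of $D$. Differentiating at $s=0$, we get
$$D^d\cdot\partial D\cdot M_1\cdots M_{e-1}=0.$$
Here $D^d$ is numerically a positive multiple of a fiber.
So $(\partial D)_F\cdot H_F^{e-1}=0$, and also $(\partial D)_F^2\cdot H_F^{e-2}=0$ if $e\geq2$.
By the Hodge index theorem, $(\partial D)_F\equiv0$, that is, $\partial D\in\pi^*N^1(Y)$.

It follows that the identity component of $\Gamma$ preserves $\pi^*N^1(Y)$, and hence so does some $(f^t)^*$.
Then $\pi f^t$ contracts every curve in a fiber of $\pi$, so it factors through $\pi$.
\end{proof}

Suppose that $\pi f=g\pi$. For $p,p'\in P$ above $y$ and $g(y)$, we call
$$\varphi:=p'^{-1}\circ f\circ p\colon F\longrightarrow F$$
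a \emph{fiber map} of $f$. It is an endomorphism, and $\varphi^*M_F=(f^*M)_F$ for all $M$.
The map $M\mapsto M_F$ on $N^1(X)$ has kernel $\pi^*N^1(Y)$, and its image contains an ample class. Hence
\begin{equation}\label{max}
\delta_f=\max\{\delta_g,\delta_\varphi\}.
\end{equation}
Assume $\delta_f>\delta_g$. Since $(\varphi^n)^*H_F=((f^n)^*H)_F$, criterion \eqref{slowdef} shows that
the notion of a slow subset of $F$ is the same for all fiber maps, and is preserved by $G$.

\subsection{The quotient by slow subvarieties}
In this subsection, $\varphi$ is any endomorphism on a normal projective variety $F$ with $\delta_\varphi>1$.
The construction is modeled on the nef reduction of \cite{nef}.

\begin{lem}\label{glue}
Let $v\colon\cW\to T$ be a surjective morphism of complex projective varieties with irreducible general fibers,
and let $u\colon\cW\to F$ be a morphism.
Assume that every fiber of $v$ has slow image in $F$,
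and that some closed subvariety $\Sigma\subset\cW$ with $v(\Sigma)=T$ has slow image in $F$.
Then $u(\cW)$ is slow.
\end{lem}
\begin{proof}
We may assume $0<\dim T<\dim\cW$.
Choose $\beta<\delta_\varphi$ larger than the spectral radius of $\varphi_*$ on $S_\varphi$,
and put $N_n:=u^*(\varphi^n)^*H$ with $H$ ample on $F$.
If $u(\cW)$ is not slow, then $\|N_n\|/\beta^n\to\infty$ along a subsequence.
Let $N$ be a limit point of $N_n/\|N_n\|$ along this subsequence.
It is a nonzero nef class, and it has degree zero on all curves in $\Sigma$ and in the fibers of $v$.

Let $C\subset\cW$ be a general complete intersection curve.
Exactly one component of $v^{-1}(v(C))$ dominates the curve $v(C)$.
It has dimension at least two, and it contains $C$ and a curve $C'\subset\Sigma$ dominating $v(C)$.
Choose an irreducible surface in it containing $C\cup C'$, and let $\widetilde S$ be a resolution of this surface.
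Let $E$ be a general fiber of $\widetilde S\to v(C)$, and let $C''\subset\widetilde S$ be a curve mapping onto $C'$.
For large $j$, we have $(C''+jE)^2>0$ and $N\cdot(C''+jE)=0$.
By the Hodge index theorem, the nef class $N$ is numerically trivial on $\widetilde S$.
Thus $N\cdot C=0$. This is impossible for a nonzero nef class.
\end{proof}

For a point $t$ of the Chow variety, we write $|t|$ for the support of the corresponding cycle.

\begin{prop}\label{quotient}
There is a unique irreducible component $T$ of the Chow variety of $F$ with the following properties.
\begin{enumerate}
\item Every $|t|$, $t\in T$, is slow, and the general cycle of $T$ is irreducible and reduced.
\item The incidence variety $I:=\{(x,t)\in F\times T:x\in|t|\}$ maps birationally onto $F$.
\item For a very general $(x,t)\in I$, every irreducible slow subvariety through $x$ lies in $|t|$.
\end{enumerate}
\end{prop}
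\begin{proof}
Consider the irreducible components of the Chow variety whose general cycle is irreducible, reduced and slow.
There are countably many, they are defined over $\QQ$, and every irreducible slow subvariety belongs to one of them.
Among those whose cycles cover $F$, choose $T$ such that the dimension $k\geq0$ of the cycles is maximal.
Then (1) holds, and no irreducible slow subvariety of dimension greater than $k$
passes through a very general point $x$.

Let $t\in T$ be an irreducible and reduced cycle through $x$,
and let $W$ be any irreducible slow subvariety through $x$.
Let $\Sigma$ be a component, containing $(x,t)$, of the preimage of $W$ in $I$.
It maps onto $W$, because $I\to F$ is flat above a neighborhood of $x$.
Let $T'\subset T$ be the image of $\Sigma$. Since $t\in T'$, its general cycle is irreducible.
So a unique component $\cW$ of $I\times_TT'$ dominates $T'$.
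It contains $\Sigma$, and it contains $|t|\times\{t\}$ by semicontinuity of the fiber dimension.
By Lemma \ref{glue}, the image of $\cW$ in $F$ is an irreducible slow subvariety containing $|t|\cup W$.
The maximality of $k$ gives $W\subset|t|$.

In particular, only one irreducible and reduced cycle of $T$ passes through $x$.
This proves (2) and (3). Uniqueness follows from (3).
\end{proof}

\subsection{Trivialization on a finite \'etale cover}
The next proposition is the main step toward Theorem \ref{main3}.
Its model is Amerik's theorem \cite{Amerik} on projective bundles
with an endomorphism of degree greater than one which acts trivially on the base.

We use two results on torsors.
A vector bundle on $Y$ is \emph{numerically flat} if its pullback to every smooth projective curve
is semistable of degree zero. A torsor is called numerically flat if all its associated vector bundles are.
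\begin{itemize}
\item[(T1)] (see \cite[Proposition 5.1.4]{Schieder})
Let $E$ be a torsor under a connected reductive group on a smooth projective curve, in characteristic zero.
There are a cocharacter $\lambda$ and an integer $r\geq1$ such that, for every representation $V$,
the Harder--Narasimhan slopes of $E(V)$ are the weights of $\lambda$ on $V$ divided by $r$.
\item[(T2)] (see \cite[Sections 6 and 7]{Langer})
The numerically flat bundles on $Y$, with all morphisms of vector bundles and the fiber functor at $y\in Y$,
form a neutral Tannakian category. Let $\Pi$ be its group.
Then numerically flat $G$-torsors with a chosen point above $y$ correspond to homomorphisms $\Pi\to G$,
for any linear algebraic group $G$.
\end{itemize}

\begin{prop}\label{trivial}
Let $\pi\colon X=P\times^GZ\to Y$ be a bundle, where $P$ is connected, $Z$ is regular,
and $G$ is reductive and acts faithfully on $Z$.
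Let $f$ and $g$ be endomorphisms with $\pi f=g\pi$ and $\delta_f>\delta_g$.
Assume that no slow curve passes through a very general point of $Z$.

Then $P$ has a reduction $P_K$ to a finite subgroup $K\subset G$, and $f$ has a fiber map $\varphi$
which descends to an endomorphism $\varphi_K$ on $Z/K$, such that the morphism
$X=P_K\times^KZ\to Z/K$ is equivariant for $f$ and $\varphi_K$.
\end{prop}
\begin{proof}
We start with two observations.
For a homomorphism $u$ from $\bb G_m$ or $\bb G_a$ to $G$ and a point $z\in Z(\bb C)$,
let $o(u,z)\in N_1(Z)$ be the pushforward of $[\bb P^1]$ under $s\mapsto u(s)z$.
Our assumptions give:
\begin{equation}\label{star}
\text{if $o(u,z)\in S_\varphi$ for all $z$, then $u$ is trivial.}
\end{equation}
Here $\varphi$ is any fiber map.
Let $\cL$ be very ample and linearized, and put $V:=H^0(Z,\cL)$.
Writing the orbit in coordinates, we see that
\begin{equation}\label{orbit}
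\cL\cdot o(u,z)\leq
\begin{cases}
w_V(u)&\text{for }\bb G_m,\\
\dim V&\text{for }\bb G_a,
\end{cases}
\end{equation}
where $w_V(u)$ is the difference between the largest and the smallest weight of $u$ on $V$.

Next, put $e:=\dim Z$. For a morphism $\iota\colon C\to Y$ from a smooth projective curve, put $X_\iota:=X\times_YC$.
If $M$ is $\pi$-ample, the Riemann--Roch theorem on $C$ gives
\begin{equation}\label{RR}
M^{e+1}\cdot X_\iota=\sum_{j=0}^{e+1}(-1)^{e+1-j}\binom{e+1}{j}\deg\iota^*\pi_*M^{k+j},
\end{equation}
where $k$ is large and independent of $\iota$.

\smallskip
\emph{Step 1: $P$ is numerically flat.}
Take $\iota\colon C\to Y$. After passing to a finite cover of $C$, the torsor $\iota^*P$ reduces to $G^\circ$.
Let $\lambda$ and $r$ be as in (T1). We have to show that $\lambda$ is trivial.

Let $H$ be ample on $X$, fix $n$, and put $M:=(f^n)^*H$.
For $k$ sufficiently large and divisible, $\pi_*M^k$ is globally generated.
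It is also the tensor product of a line bundle and $P(V)$, where $V=H^0(Z,M_Z^k)$.
So $\iota^*\pi_*M^k$ has nonnegative slopes, and its maximal slope $\mu$ satisfies $w_V(\lambda)\leq r\mu$.

Let $V_1$ be the maximal destabilizing subbundle of $\iota^*\pi_*M^k$.
On a blow-up of $X_\iota$, the image of the nonzero map $\pi^*V_1\to M^k$ is a line bundle $M^k(-E)$ with $E$ effective.
Since $V_1$ is semistable of slope $\mu$, the class $kM-E-\mu[Z]$ is nef, where $[Z]$ is the class of a fiber.
Intersecting with the nef class $M$ a total of $e$ times, we get
$\mu\,(M_Z^e)\leq k\,(M^{e+1}\cdot X_\iota)$, where $(M_Z^e)$ is the top self-intersection number of $M_Z$.
Together with \eqref{orbit}, this gives
$$(\varphi^n)^*H_Z\cdot o(\lambda,z)\leq\frac{r\mu}{k}
\leq r\,\frac{M^{e+1}\cdot X_\iota}{(M_Z^e)}
=r\,\frac{H^{e+1}\cdot X_{g^n\iota}}{(H_Z^e)}.$$
The equality holds because $f^n$ induces a finite surjective $C$-morphism $X_\iota\to X_{g^n\iota}$.
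By \eqref{RR}, the last numerator is the degree of the pullback by $g^n\iota$ of a fixed line bundle on $Y$.
So it is $O((\delta_g+\varepsilon)^n)$ for every $\varepsilon>0$.
Since $\delta_g<\delta_\varphi$ by \eqref{max}, the cocharacter $\lambda$ is trivial by \eqref{star}.

\smallskip
\emph{Step 2: a fiber map is equivariant for the monodromy group.}
Fix $p\in P$ above $y$. Let $\rho\colon\Pi\to G$ be given by (T2), let $K$ be its image,
and let $P_K\subset P$ be the corresponding reduction through $p$.
For a representation $V$ of $K$, we have $H^0(Y,P_K(V))=V^K$.
Applying this to the finite dimensional subrepresentations of $\cO(K)$, we get
\begin{equation}\label{const}
H^0(P_K,\cO)=\QQ.
\end{equation}
In particular, $P_K$ is connected.
Choose $p'\in P_K$ above $g(y)$, and from now on let $\varphi:=p'^{-1}fp$.
The numerically flat torsor $g^*P_K$, pointed by $p'$, gives a homomorphism $\rho'\colon\Pi\to K$.

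By Subsection \ref{invariance}, there are line bundles $L$ and $L'$ on $X$,
descended from very ample linearized bundles $\cL$ and $\cL'$, such that $f^*L=L'\otimes\pi^*R$ with $R\in\Pic(Y)$.
By Step 1 and \eqref{RR}, both $L^{e+1}\cdot X_\iota$ and $L'^{e+1}\cdot X_\iota$ vanish for every $\iota$.
Therefore
$$0=(\deg\varphi)\,L^{e+1}\cdot X_{g\iota}=(f^*L)^{e+1}\cdot X_\iota=(e+1)\,(\cL'^e)\deg\iota^*R.$$
So $R$ is numerically trivial, and the natural map $g^*\pi_*L\to\pi_*f^*L$ is a morphism of numerically flat bundles.
Its fiber at $y$ is $\varphi^*\colon H^0(Z,\cL)\to H^0(Z,\cL')\otimes R_y$, and this map is $\Pi$-equivariant by (T2).
As $\cL$ is very ample, every element $(\sigma,\sigma')$ of the image of $(\rho,\rho')\colon\Pi\to K\times K$
satisfies $\varphi\sigma=\sigma'\varphi$.
Here $\sigma$ determines $\sigma'$, since $\varphi$ is surjective and the action is faithful.
Hence there is a homomorphism $\theta\colon K\to K$ with $\rho'=\theta\rho$ and
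$$\varphi\circ\sigma=\theta(\sigma)\circ\varphi\qquad(\sigma\in K).$$
The equality $\rho'=\theta\rho$ means that $g$ lifts to a $\theta$-equivariant morphism
$\tilde g\colon P_K\to P_K$ with $\tilde g(p)=p'$.
For a one-parameter subgroup $u$ of $K$, we obtain
\begin{equation}\label{push}
\varphi^n_*\,o(u,z)=o(\theta^nu,\varphi^n(z)).
\end{equation}

\smallskip
\emph{Step 3: $K$ is finite.}
For $u\colon\bb G_a\to K$, the classes \eqref{push} have bounded degree by \eqref{orbit}.
So $u$ is trivial by \eqref{star}. It follows that $K^\circ$ is a torus.

Let $Y_1:=P_K/K^\circ$, a connected finite \'etale cover of $Y$.
The map $\tilde g$ induces an endomorphism $g_1$ on $Y_1$, with $\delta_{g_1}=\delta_g$.
A character $\chi$ of $K^\circ$ and the torsor $P_K\to Y_1$ define a line bundle $L_\chi$ on $Y_1$,
and $g_1^*L_\chi\cong L_{\chi\theta}$.
This line bundle is numerically trivial, because it is a direct summand of the pullback of some $P_K(V)$.
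By \eqref{const}, it is trivial only if $\chi$ is trivial.
So the character group of $K^\circ$, tensored with $\bb Q$, embeds equivariantly into $\Pic^0(Y_1)\otimes\bb Q$.

By Lemma \ref{albbound}, the eigenvalues of $\theta$ on the characters, and hence on the cocharacters,
have modulus at most $\delta_g^{1/2}<\delta_\varphi$.
By \eqref{orbit} and \eqref{push}, we have $o(u,z)\in S_\varphi$ for every cocharacter $u$ of $K^\circ$ and every $z$.
So $K^\circ$ is trivial by \eqref{star}.

\smallskip
\emph{Step 4: conclusion.}
Now $P_K$ is a normal projective variety.
It parametrizes the endomorphisms $\tilde g(a)^{-1}\circ f\circ a$ on $Z$, for $a\in P_K$.
Since $Z$ is regular, $B(Z)=0$. By Lemma \ref{horst}, all these endomorphisms equal $\varphi$.
Thus $f$ is induced by $\tilde g\times\varphi$ on $P_K\times Z$, and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{proof3}

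\begin{proof}[Proof of Theorem \ref{main3}]
Let $f$ be an endomorphism on $X=P\times^GF$, with $P$ connected.
By Lemma \ref{preserve}, we may assume $\pi f=g\pi$.
If $\delta_f=\delta_g$, we conclude by Lemma \ref{basic} (3) and the hypothesis on $Y$.
Assume $\delta:=\delta_f>\delta_g$. We show that \SA{} holds for $f$, using only the hypothesis on $F$.

Every fiber map has dynamical degree $\delta$ by \eqref{max}.
Take $T$ and $I$ as in Proposition \ref{quotient}, and let $Z$ and $U$ be their normalizations.
The group $G$ preserves slowness, so it acts on $T$ by uniqueness, and hence on $Z$.
The dominant rational map $F\dashrightarrow Z$ is $G$-equivariant, and it shows that $Z$ is regular.
We obtain a bundle $\overline X:=P\times^GZ$ over $Y$ and a dominant rational map $X\dashrightarrow\overline X$.
Each point $a\in\overline X$ determines a cycle in a fiber of $\pi$, whose support we denote by $|a|$.

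We first show that $f$ descends to an endomorphism on $\overline X$,
by the argument used for Chow reductions in \cite[Theorem 4.19]{Nakayama}.
A fiber map is finite and surjective, and it preserves slowness.
By Proposition \ref{quotient} (3), it maps the cycle of $T$ through a very general point
onto the cycle of $T$ through the image point.
So $f$ induces a rational self-map $\bar f$ on $\overline X$.
Supports of cycles vary continuously in the complex topology.
Hence every point $(a,b)$ in the closure of the graph of $\bar f$ satisfies $f(|a|)=|b|$.
For given $a$ there are finitely many such $b$, because the cycles of $T$ have a fixed degree.
By Zariski's main theorem, $\bar f$ is a morphism. It is dominant, hence an endomorphism, and it lies above $g$.

Let $\varphi$ and $\bar\varphi$ be the fiber maps of $f$ and $\bar f$ defined by the same pair $p,p'$.
The product $\varphi\times\bar\varphi$ preserves the incidence relation, so it induces an endomorphism $\varphi_U$ on $U$.
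Since $U\to F$ is birational, $\delta_{\varphi_U}=\delta$ and \SA{} holds for $\varphi_U$.
The morphism $U\to F\times Z$ is finite, and the fibers of $U\to Z$ have slow images in $F$.
So these fibers are slow for $\varphi_U$.
By Lemma \ref{slowcontr}, we have $\delta_{\bar\varphi}=\delta$, and \SA{} holds for $\bar\varphi$.
Also $\delta_{\bar f}=\delta$ by \eqref{max}.

Suppose that a slow curve passes through a very general point of $Z$, lying above $t\in T$.
Its preimage in $U$ is slow by Lemma \ref{slowcontr}.
The component dominating the curve maps onto an irreducible slow subvariety of $F$ which strictly contains $|t|$.
This contradicts Proposition \ref{quotient} (3).

We can therefore apply Proposition \ref{trivial} to $\bar f$,
after dividing $G$ and $P$ by the kernel of the action on $Z$.
It gives a finite group $K$, a fiber map $\bar\varphi$ of $\bar f$,
and a surjective morphism $\overline X\to Z/K$ which is equivariant for $\bar f$ and $\bar\varphi_K$.
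The two points defining $\bar\varphi$ lift to $P$, so \SA{} holds for $\bar\varphi$, as shown above.
All the endomorphisms in the diagram
$$X\dashrightarrow\overline X\longrightarrow Z/K\longleftarrow Z$$
have dynamical degree $\delta$.
By Lemma \ref{basic} (4), \SA{} passes from $\bar\varphi$ to $\bar\varphi_K$, and from $\bar\varphi_K$ to $f$.
\end{proof}

\end{document}
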